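# Absorption of thermal mediators and the final bound-state effect in forbidden dark matter annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** When dark matter (DM) annihilates into heavier particles that attract each other, the rate is modified by the final state Sommerfeld (FSS) and final bound-state (FBS) effects. We extend this rate to include the emission, absorption and virtual exchange of one thermal mediator, keeping all Coulomb exchanges and all bound and scattering states. The thermal correction is an absolutely convergent spectral sum and needs no infrared regulator. For $s$-wave pair production it grows only logarithmically with the mass splitting. For $p$-wave production it changes the leading behaviour of the rate, because DM pairs below every threshold can absorb a mediator and form an $s$-wave pair. This channel exceeds the previously computed rate by a factor growing as $T^{-2}$ at low temperature. At fixed mass ratio, with $T$ of the order of the binding energy, it does so by a factor of order $1/\alpha$. We obtain the coefficients in both limits.

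**Keywords:** dark matter, bound-state formation, forbidden channels, thermal corrections, relic abundance

## 1 Introduction

The DM density is measured to about one percent [1], so long-range forces acting during freeze-out have to be treated with care. In forbidden annihilation [2,3] the products are heavier than the DM and emerge slowly. A force between the products can then change the rate substantially.

Cui and Luo studied the resulting FSS effect [4]. Wang, Zhong and Luo added the FBS effect, in one model with $s$-wave and one with $p$-wave pair production [5]. They kept the lowest accessible level, formed directly or with emission of a vector boson $V$. Their emission amplitude treats the pair as free until it radiates. In the $s$-wave model it is infrared divergent; they regulated it with a Debye mass and left the loop diagrams open. More recently, Abe, Sato and Yamanaka included all $s$-wave levels and the decay width of the products, without radiation [6].

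Several related results are known. Thermal Sommerfeld factors with bound states have been computed from static complex potentials [7,8]. Infrared finiteness of thermal corrections has been shown at fixed order, without Coulomb resummation [9]. Dipole corrections have been studied for the vacuum Coulomb Green function [10] and for hydrogenic levels in a heat bath [11]. The ground-state form factor that we need also appears in positronium decay [12,13]. It is also known that radiation can lift a $p$-wave suppression [14], and that three-body initial states can overtake a forbidden channel [15].

Here we compute the radiative FSS and FBS rate with the Coulomb interaction treated exactly. We obtain three results.

1. The complete one-mediator thermal correction, summed over all final states, is given by eqs. (2.16) and (2.20). It is infrared finite, which settles the question left open in [5].
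2. For $p$-wave production at low temperature, the rate is governed by absorption into the ground state, eq. (4.8). This channel is absent from [4–6]. The emission channel found to dominate in [5] is smaller by a factor proportional to $T^4$.
3. For $p$-wave production at large mass splitting, absorption into all $s$-wave states is given by eqs. (4.9) and (4.11). In the usual non-relativistic power counting it is the leading term of the rate.

Section 2 derives the amplitudes and the thermal average. Sections 3 and 4 apply them to the two models of [5], and Section 5 concludes.

## 2 Radiative final bound-state formation

### 2.1 Pair production in a bath of mediators

Two DM particles of mass $m$ annihilate into a pair $CC^*$, which couples to $V$ with strength $\alpha=g_V^2/4\pi$. We define

$$\mu=\frac{m_C}{2},\qquad \Delta=2(m_C-m)>0,\qquad z=\frac{m_C}{m},\qquad x=\frac mT,\qquad \beta=\frac1T .$$

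As in [5], we work to lowest order in the coupling between the DM and $C$, use an unscreened potential, neglect the width of $C$, and keep the products in equilibrium. The mediator is massless, with occupation number $n_B(\omega)=(e^{\beta\omega}-1)^{-1}$. We assume $T\ll m$, and also $\Delta\ll m$ until Section 4.2.3.

Unless stated otherwise, energies are in units of $\mu\alpha^2$ and lengths in units of $1/(\mu\alpha)$. The pair is described by the dipole Hamiltonian [16]

$$H=H_0+H_V-g_V\,\mathbf r\cdot\mathbf E,\qquad H_0=-\tfrac12\nabla^2-\frac1r , \tag{2.1}$$

where $H_V$ is the free mediator Hamiltonian. The field correlator is

$$g_V^2\langle E_i(t)E_j(0)\rangle=\delta_{ij}\,\eta\int_{-\infty}^\infty d\omega\,\omega^3[1+n_B(\omega)]e^{-i\omega t},\qquad \eta=\frac{2\alpha^3}{3\pi}. \tag{2.2}$$

Positive $\omega$ describes emission. For $\omega=-u<0$ the weight equals $u^3n_B(u)$ and describes absorption.

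An eigenstate $b$ of $H_0$ has angular momentum $\ell$ and energy $E_b=-\gamma^2/2$, with $\gamma=1/n$ for bound states and $\gamma=iq$ in the continuum. Its radial function is $N_br^\ell\chi_b(r)$, where [17]

$$\chi_b=e^{-\gamma r}\,{}_1F_1(\ell+1-1/\gamma;\,2\ell+2;\,2\gamma r), \tag{2.3}$$

$$N_b^2=\frac{4^{\ell+1}}{[(2\ell+1)!]^2}\prod_{j=1}^{\ell}(1-j^2\gamma^2)\times\begin{cases}n^{-3}&\text{(bound)},\\ (1-e^{-2\pi/q})^{-1}&\text{(continuum)}.\end{cases} \tag{2.4}$$

Sums over $b$ include $\int dE_b$ over the continuum.

The annihilation creates the pair at the origin in the partial wave $L=0$ or $1$. Let $\langle L|$ extract the coefficient of $r^LY_{L0}$ at $r=0$. In the gauge of eq. (2.1) the covariant derivative in a $p$-wave vertex becomes an ordinary derivative, so the seagull diagram is already included. With $E=\sqrt s-2m_C$, the inclusive cross section in the bath is

$$\sigma v=\sigma_0(E+\Delta)^{p-1/2}\rho(E),\qquad \rho=\frac1\pi\,\mathrm{Im}\,\mathcal G(E+i0),$$

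$$\mathcal G(E)=\sum_iP_i\,\langle L,i|(H-\mathcal E_i-E)^{-1}|L,i\rangle . \tag{2.5}$$

Here $i$ labels bath states of energy $\mathcal E_i$ and probability $P_i$, and $\sigma_0$ depends on the model. The exponent is $p=1/2$ for DM in an $s$-wave and $p=3/2$ for DM in a $p$-wave. Without radiation,

$$\rho_0(E)=\sum_{b:\,\ell=L}N_b^2\,\delta(E-E_b). \tag{2.6}$$

The continuum part is the FSS effect, and the discrete part is direct FBS formation.

### 2.2 Dipole amplitudes with Coulomb rescattering

Let $G(E)=(H_0-E)^{-1}$, with $E=-\kappa^2/2$ and $\nu=1/\kappa$. The radial part of $G(E)|L\rangle$ is

$$g_E(r)=\frac{2r^L}{(2L+1)!}\int_\kappa^\infty d\lambda\,e^{-\lambda r}k(\lambda),\qquad k=(\lambda-\kappa)^{L-\nu}(\lambda+\kappa)^{L+\nu}. \tag{2.7}$$

Indeed, the radial equation reduces to $(\lambda^2-\kappa^2)k'=2(L\lambda-1)k$, and $g_E\to2/[(2L+1)r^{L+1}]$ at the origin, as required. We take $0<\nu<L+1$. Other energies follow by analytic continuation.

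The amplitude to reach the state $b$ by emitting or absorbing one mediator is

$$M_b(E)=N_b\int_0^\infty dr\,r^{3+\ell}\chi_b\,g_E,\qquad \ell=L\pm1 . \tag{2.8}$$

Put $\omega=E-E_b$, $P_\kappa=\lambda^2-\kappa^2$ and $P_\gamma=\lambda^2-\gamma^2$, so that $P_\kappa-P_\gamma=2\omega$. The Laplace transform of eq. (2.3) is [18, §13.10]

$$\int_0^\infty dr\,r^{2\ell+1}e^{-\lambda r}\chi_b=(2\ell+1)!\,h(\lambda),\qquad h=\frac{(\lambda-\gamma)^{1/\gamma-\ell-1}}{(\lambda+\gamma)^{1/\gamma+\ell+1}}, \tag{2.9}$$

and it obeys $P_\gamma h'=-2[(\ell+1)\lambda-1]h$.

**The case $\ell=L+1$.** Eqs. (2.7)–(2.9) give $M_b=-4(L+1)(2L+3)N_b\int_\kappa^\infty kh'\,d\lambda$. The differential equations for $k$ and $h$ imply

$$(P_\kappa P_\gamma kh)'=-4\omega[(L+1)\lambda-1]kh,$$

$$(P_\kappa^2kh)'=-4\omega[(L+2)\lambda-1]kh+4\omega^2kh' .$$

Both left-hand sides integrate to 1. Eliminating $\int\lambda kh\,d\lambda$ gives

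$$M_b=\frac{(2L+3)N_b}{\omega^2}F_+,\qquad F_+=1-4\omega\int_\kappa^\infty kh\,d\lambda . \tag{2.10}$$

**The case $L=1$, $\ell=0$.** From $[H_0,r_3]=-\partial_3$, the eigenfunction $\psi_b$ satisfies $\omega\,G(E)r_3\psi_b=-r_3\psi_b-G(E)\partial_3\psi_b$. Applying $\langle L|$ gives

$$M_b=-\frac{N_b}{\omega}F_-,\qquad F_-=1+\int_0^\infty dr\,r^2g_E\,\chi_b' . \tag{2.11}$$

Integration by parts gives $\int r^3e^{-\lambda r}\chi_b'\,dr=\lambda h''+3h'$, and therefore

$$F_-=1-\frac23\int_\kappa^\infty d\lambda\,\frac{kh}{P_\gamma^2}\left[3(\lambda^2+\gamma^2)-2\lambda(1+2\gamma^2)\right]. \tag{2.12}$$

Eqs. (2.10) and (2.12) cover every bound and continuum state in both models.

**Estimates far below threshold.** We will need bounds that are uniform in $b$. First, $|\chi_b|\le1$. For bound states this is the Laguerre inequality $e^{-y/2}|L_j^{(a)}(y)|\le L_j^{(a)}(0)$ for $a,y\ge0$ [18, §18.14]. In the continuum, set $Q=q^2+2/r$. The function $\chi_b^2+\chi_b'^2/Q$ starts at 1 and has derivative $-\chi_b'^2Q^{-2}[4(\ell+1)Q/r-2/r^2]\le0$, which gives the same bound.

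The radial equation can be written as $\chi_b'=r^{-2\ell-2}\int_0^rs^{2\ell+2}(\gamma^2-2/s)\chi_b\,ds$. Using it twice gives

$$|\chi_b-1|\le r+|\gamma^2|r^2,\qquad |\chi_b'+1|\le(1+|\gamma^2|)(r+r^2), \tag{2.13}$$

where the second inequality is for $\ell=0$. Finally, for $E\le-1$ we have $g_E>0$ and, for $j>L$,

$$\int_0^\infty r^jg_E\,dr=\frac{2(j+L)!}{(2L+1)!}\,\kappa^{L-j}\int_1^\infty ds\,\frac{(s-1)^{L-\nu}(s+1)^{L+\nu}}{s^{j+L+1}} . \tag{2.14}$$

The last integral is smooth in $\nu$ on $[0,1/\sqrt2]$.

### 2.3 Thermal average in the forbidden case

The Maxwell average of eq. (2.5) is

$$\langle\sigma v\rangle=\frac{2\sigma_0\beta^{3/2}}{\sqrt\pi}R,\qquad R=\int_{-\Delta}^\infty dE\,w(E)\rho(E),\qquad w=(E+\Delta)^pe^{-\beta(E+\Delta)} . \tag{2.15}$$

We write $R=R_0+\delta R$, where $R_0$ comes from $\rho_0$ and $\delta R$ is of first order in $\eta$. Second-order perturbation theory in the dipole coupling gives

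$$\delta\mathcal G=\eta\int d\omega\,\omega^3[1+n_B(\omega)]\,\langle L|G(E)\,r_j\,G(E-\omega)\,r_j\,G(E)|L\rangle .$$

This contains both the real and the virtual processes. We split the weight as $\omega^3\theta(\omega)+|\omega|^3n_B(|\omega|)$ and insert the eigenstates of $H_0$. The thermal part becomes

$$\boxed{\;\delta\mathcal G_T(E)=\eta\sum_bc_b\,M_b(E)^2\,K(E-E_b)\;} \tag{2.16}$$

The angular factors are $c_b=(L+1)/(2L+1)$ for $\ell=L+1$ and $c_b=L/(2L+1)$ for $\ell=L-1$. Binet's integral for the digamma function $\psi$ [18, §5.9] gives, for $\mathrm{Im}\,\epsilon>0$ and $y=-i\epsilon/(2\pi T)$,

$$K(\epsilon)=\int_{-\infty}^\infty d\omega\,\frac{|\omega|^3n_B(|\omega|)}{\omega-\epsilon}=\frac{\pi^2T^2}{3}\epsilon+\epsilon^3\left[\ln y-\frac1{2y}-\psi(y)\right]. \tag{2.17}$$

As a check, $K\to-2\pi^4T^4/(15\epsilon)$ at low temperature. With $\sum_b|\mathbf r_{b,1s}|^2/(E_b+\frac12)=27/4$, the double pole of eq. (2.16) at the ground state gives the known blackbody shift $-3\pi^3\alpha^3T^4/5$ [11].

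**Finiteness.** The density in eq. (2.17) is Lipschitz and decays exponentially. Hence $K$ is continuous up to the real axis, and $|K|\le\text{const}\times T^3$. By completeness,

$$\sum_bc_b|M_b(E)|^2=\|rg_E\|^2, \tag{2.18}$$

where the norm uses the measure $r^2dr$. It is finite because $rg_E\sim r^{-L}$ at the origin and $L\le1$.

To bound this norm, let $d$ be the distance from $E$ to the spectrum of $H_0$ in the wave $L$. The resolvent identity gives

$$g_E=g_{-1}+(E+1)\tilde g+(E+1)^2G(E)\tilde g,$$

where $\tilde g=\partial_Eg_E|_{E=-1}$ is bounded and decays exponentially. We also have

$$rG=Gr-G\left(\partial_r+\frac1r\right)G,\qquad \|G\|=\frac1d,\qquad \left\|\left(\partial_r+\frac1r\right)f\right\|\le\text{const}\,(\|H_0f\|+\|f\|).$$

Together these give

$$\|rg_E\|\le\text{const}\times(1+|E|)^3(1+1/d)^2 . \tag{2.19}$$

Thus $\delta\mathcal G_T$ is analytic and polynomially bounded in the upper half plane, and we may rotate the contour in eq. (2.15):

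$$\boxed{\;\delta R_T=\frac1\pi\,\mathrm{Im}\int_0^{e^{i\pi/4}\infty}dt\;t^pe^{-\beta t}\,\delta\mathcal G_T(t-\Delta)\;} \tag{2.20}$$

By eqs. (2.18) and (2.19), the integral and the sum over states converge absolutely. We exclude only the isolated values $\Delta=1/(2n^2)$ with $n>L$, where a level lies exactly at the DM threshold. No mediator mass is needed, and no resonance has to be subtracted by hand.

**The vacuum part.** The term $\omega^3\theta(\omega)$ is the zero-temperature ultrasoft correction, of the type studied in [10]. We do not evaluate it in full, and we use only the following properties.

- It is independent of $T$ and $\Delta$.
- With a smooth ultraviolet cutoff its kernel is bounded, so eq. (2.19) shows that it too is infrared finite.
- Its counterterms (mass shifts, a rescaling of the source and the dipole self-energy) contribute to $\rho$ only on the spectrum in the wave $L$.

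Two facts about the total correction $\delta\rho$ follow. First, away from that spectrum $M_b$ is real, so only real processes remain:

$$\delta\rho(E)=\eta\sum_bc_bM_b(E)^2\,\omega^3[1+n_B(\omega)],\qquad\omega=E-E_b . \tag{2.21}$$

Second, $\delta\rho$ is the imaginary part of the boundary value of a polynomially bounded analytic function, and is therefore a tempered distribution [19]. For some integer $N$ and every smooth, rapidly decreasing $\varphi$,

$$\left|\int\varphi\,\delta\rho\,dE\right|\le\text{const}\times\max_{j\le N}\,\sup_E\,(1+|E|)^N|\varphi^{(j)}(E)| . \tag{2.22}$$

The constant is independent of $\Delta$ and stays bounded as $T\to0$. This inequality controls all resonant and virtual contributions in the limits taken below.

**Large splitting.** Let $\Delta\to\infty$ at fixed $T$, and split $w$ with a smooth step between $E=-2$ and $E=-1$. By eq. (2.22) the upper part contributes $O(\Delta^pe^{-\beta\Delta})$. The lower part contains only absorption. With $u=E_b-E$ we have

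$$e^{-\beta E}\,n_B(u)=e^{-\beta E_b}[1+n_B(u)], \tag{2.23}$$

and so

$$\delta R=\eta\,e^{-\beta\Delta}\left[\sum_bc_be^{-\beta E_b}\int_{-\Delta}^{-1}dE\,(E+\Delta)^pu^3M_b^2\,[1+n_B(u)]+O(\Delta^p)\right]. \tag{2.24}$$

Eq. (2.23) explains why absorption matters. An emitted mediator raises the total energy required, so its energy is of order $T$. An absorbed mediator supplies energy that the DM would otherwise have to supply, at no extra Boltzmann cost. Its energy therefore ranges up to $\Delta$.

It is convenient to define

$$Z_\ell=\sum_{b\text{ in wave }\ell}N_b^2e^{-\beta E_b},\qquad \bar S_\ell=\frac{Z_\ell}{Z_\ell^{\rm free}},\qquad \frac{Z_1^{\rm free}}{Z_0^{\rm free}}=\frac T3 . \tag{2.25}$$

Here $\bar S_\ell$ is the thermal Sommerfeld factor including all bound states. It satisfies

$$\bar S_0\ge\bar S_1\ge1 . \tag{2.26}$$

To see this, note that $\chi_b$ solves the $s$-wave Coulomb problem in $2\ell+3$ dimensions. By the Feynman–Kac formula, $\bar S_\ell$ is the mean of $\exp\int_0^\beta d\tau/|X_\tau|$ over Brownian bridges from the origin to itself in that dimension. Adding two coordinates can only increase $|X_\tau|$.

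### 2.4 DM relic abundance

The mediators and the products are in equilibrium. Detailed balance therefore preserves the usual equation

$$\dot n_{\rm DM}+3\mathcal Hn_{\rm DM}=-\langle\sigma v\rangle\,(n_{\rm DM}^2-n_{\rm eq}^2), \tag{2.27}$$

where $\mathcal H$ is the Hubble rate and $\langle\sigma v\rangle$ now includes absorption.

For orientation we use the sudden freeze-out approximation. Up to powers of $x$, $n_{\rm eq}\langle\sigma v\rangle\propto e^{-(1+\Delta/m)x}$. Multiplying the rate by a slowly varying factor $\xi$ then multiplies the abundance by roughly $\xi^{-1/(1+\Delta/m)}$. This is an estimate, and we use it only in Section 4.2.4.

## 3 Model I

In the first model of [5], real scalar DM $D$ couples through $\frac12g_DD^2|C|^2$. Matching eq. (2.5) to the tree-level cross section gives

$$L=0,\qquad p=\tfrac12,\qquad\sigma_0=\frac{g_D^2\,\alpha}{128\,m^2}.$$

### 3.1 Cross sections for Model I

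For formation of the $np$ level with emission ($\omega>0$) or absorption ($\omega<0$), eqs. (2.10) and (2.21) give

$$(\sigma v)_{np}=4\eta\sigma_0\,\frac{n^2-1}{n^5}\,\frac{F_+^2}{\omega}\,[1+n_B(\omega)] . \tag{3.1}$$

Setting $F_+=1$ and $n_B=0$ reproduces the massless emission formula of [5], including its $1/\omega$ divergence.

That replacement fails at small $\omega$. There $g_E$ is dominated by the pole of the degenerate $ns$ level. Using $|\langle np|r|ns\rangle|^2=\frac94n^2(n^2-1)$ [17], we find $M_b^2\simeq9(n^2-1)/(n\omega^2)$, and hence

$$(\sigma v)_{np}\simeq9\eta\sigma_0\,\frac{n^2-1}{n}\;\omega\,[1+n_B(\omega)],\qquad\omega\to0 . \tag{3.2}$$

The cross section vanishes at threshold in vacuum and stays finite in the bath. Coulomb rescattering alone removes the divergence.

The amplitude also has poles at the other $s$-wave levels. They describe direct FBS formation followed by a radiative transition, so adding eq. (3.1) to $R_0$ would count those events twice. Eq. (2.20) includes the compensating virtual terms.

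### 3.2 Thermal averaged cross section

For $E\le-1$, eqs. (2.13) and (2.14) give $M_b=N_b[12\kappa^{-4}+O((1+|E_b|)\kappa^{-5})]$. Therefore

$$u^3M_b^2=\frac{9N_b^2}{|E|}+O\!\left(\frac{N_b^2(1+|E_b|)^5}{|E|^{3/2}}\right).$$

The error is integrable in $E$ and summable against $e^{-\beta E_b}$. We insert this in eq. (2.24) and divide by $R_0=\Delta^pe^{-\beta\Delta}Z_0[1+O(1/\Delta)]$. In physical units, for $\Delta$ large compared with $T$ and $\mu\alpha^2$,

$$\frac{\delta R}{R_0}=\frac{2\alpha}{\pi}\,\frac T\mu\,\frac{\bar S_1}{\bar S_0}\left[\ln\frac{\Delta}{\mu\alpha^2}+O(1)\right]. \tag{3.3}$$

By eq. (2.26), the coefficient of the logarithm is at most $2\alpha T/(\pi\mu)$. Radiation has no power enhancement in this model.

## 4 Model II

In the second model of [5], complex scalar DM $S$ annihilates through a heavy $Z'$. The $Z'$ couples to $C$ and $S$ with strengths $g_5$ and $g_6$. Matching gives

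$$L=1,\qquad p=\tfrac32,\qquad\sigma_0=\frac{3g_5^2g_6^2\,m^2\alpha^5}{64\,m_{Z'}^4}.$$

We keep $p$ general where possible, so that the formulas also cover DM annihilating from an $s$-wave.

### 4.1 Cross sections for Model II

#### 4.1.1 FBS formation with emission or absorption

For the $ns$ level, eqs. (2.11) and (2.21) give

$$(\sigma v)_{ns}=\frac{4\eta\sigma_0}{3n^3}\,(E+\Delta)^{p-1/2}\;\omega F_-^2\,[1+n_B(\omega)] . \tag{4.1}$$

Again, $F_-=1$ and $n_B=0$ reproduce the massless emission formula of [5]. The $d$-wave states follow from eq. (2.10).

#### 4.1.2 The ground state

For $n=1$ we write $F_-=F(\omega)$. Eq. (2.12) becomes

$$F(\omega)=1-2\int_\kappa^\infty d\lambda\,\frac{(\lambda-\kappa)^{1-\nu}(\lambda+\kappa)^{1+\nu}}{(\lambda+1)^4},\qquad\kappa=\sqrt{1-2\omega}. \tag{4.2}$$

It is analytic below the $2p$ pole at $\omega=3/8$. For $\omega<0$ it is the electric amplitude of orthopositronium decay [12,13]. We now show that, for all $u>0$,

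$$\frac{u}{\Xi(u)}\le F(-u)\le\frac{u}{1+u},\qquad \Xi(u)=u+\frac{1+\sqrt{1+5u}}2 . \tag{4.3}$$

Write $G(-\frac12-u)\,r_3e^{-r}=r_3e^{-r}f(r)$. Then $F(-u)=uf(0)$, and

$$\mathcal Lf\equiv-\tfrac12f''-\left(\frac2r-1\right)f'+\left(\frac1r+u\right)f=1 .$$

The inverse of $\mathcal L$ preserves positivity, because the radial Green function is positive below the spectrum.

For the upper bound, note that $\mathcal L(1+r/2)=1+u(1+r/2)\ge1+u$. Hence $f(0)\le1/(1+u)$.

For the lower bound, note that $\mathcal L(1-uf)=1/r$. The trial function $\tau=1/(1+sr)$ satisfies

$$r\,\mathcal L\tau=s\tau^3+(s+1)\tau^2+\frac us(1-\tau).$$

The right-hand side is convex in $\tau\in[0,1]$. If we choose $s>0$ with $u=s(5s+2)$, it is stationary at $\tau=1$, where it equals $2s+1$. Thus $1-uf\le\tau/(2s+1)$. At $r=0$ this gives $F(-u)\ge2s/(2s+1)=u/\Xi(u)$, which completes the proof of eq. (4.3).

The two bounds and analyticity imply

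$$F(\omega)=-\omega+O(\omega^2). \tag{4.4}$$

The vacuum emission cross section therefore rises from threshold as $\omega^3$, whereas $F=1$ gives a linear rise.

### 4.2 Results for Model II

#### 4.2.1 Thermal averaged cross section at low temperature

Suppose the ground state is also forbidden, so that $\Delta_1=\Delta-\frac12>0$. Define

$$W=\int_0^{\Delta_1}du\;u\,(\Delta_1-u)^pF(-u)^2 . \tag{4.5}$$

Since $\Xi$ is positive and concave, $\Xi^{-2}$ is convex. Eq. (4.3) and Jensen's inequality with weight $u^3(\Delta_1-u)^p$ then give, for $p=3/2$,

$$W\ge\frac{32}{1155}\,\frac{\Delta_1^{11/2}}{\Xi(8\Delta_1/13)^2}. \tag{4.6}$$

To take $T\to0$, split $w$ with a smooth step between $E=-1/4$ and $E=-3/16$. By eq. (2.22), the upper part contributes $O(\beta^Ne^{-\beta(\Delta_1+1/4)})$ to $\delta R$.

The lower part lies below the $p$-wave spectrum, so eq. (2.21) applies. Every state other than $1s$ has $E_b\ge-1/8$. By eqs. (2.18) and (2.23), these states together contribute $O(e^{-\beta(\Delta_1+3/8)})$, which is also the size of $R_0$. Up to exponentially smaller terms, only the ground state remains:

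$$R\simeq\frac{4\eta}{3}e^{-\beta\Delta_1}\left\{\int_0^{\Delta_1}\!du\,u(\Delta_1-u)^pF(-u)^2[1+n_B(u)]+\int_0^{1/4}\!d\omega\,\omega(\Delta_1+\omega)^pF(\omega)^2n_B(\omega)\right\}. \tag{4.7}$$

The first integral is the absorption process $SS^*V\to B$, and the second is the emission process $SS^*\to BV$.

By eq. (4.4), each term containing $n_B$ begins with $\Delta_1^p\int_0^\infty u^3n_B\,du=\pi^4\Delta_1^pT^4/15$. Their $T^5$ terms cancel. To first order in $\eta$ we obtain

$$\boxed{\;R=\frac{8\alpha^3}{9\pi}\,e^{-\beta\Delta_1}\left[W+\frac{2\pi^4}{15}\Delta_1^p\,T^4+O(T^6)\right]\;} \tag{4.8}$$

With the massless emission formula of [5], the bracket would instead be $\Delta_1^pT^2$. A mediator mass proportional to $T$ changes only the coefficient of that term. The earlier result therefore overestimates emission by a factor proportional to $T^{-2}$, and underestimates the total rate by a factor proportional to $T^{-2}$.

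As an example, take $\alpha=0.5$, $z=1.1$ and $x=150$, where [5] finds that emission begins to dominate. Then $\Delta_1=21/22$ and $\beta=20.6$. Substitution gives:

| Contribution | $e^{\beta\Delta_1}R$ |
|---|---|
| FSS and all directly formed $np$ levels | $3.3\times10^{-5}$ |
| Emission with $F=1$, massless $V$ and no Bose factor | $9.0\times10^{-5}$ |
| Absorption into $1s$, from eq. (4.6) | $\ge1.7\times10^{-4}$ |

Absorption alone exceeds the sum of the other two entries.

#### 4.2.2 Thermal averaged cross section at large splitting

We now keep $T$ fixed and sum over all final states. For $s$-wave states and $E\le-1$, eqs. (2.11), (2.13) and (2.14) give

$$F_-=1-\frac4{3\kappa}+O\!\left(\frac{1+|E_b|}{\kappa^2}\right).$$

The first correction is the same for every state, and for $1s$ it agrees with [13]. It follows that

$$u^3M_b^2=N_b^2\left[|E|-\frac{4\sqrt2}{3}|E|^{1/2}+O\big((1+|E_b|)^3\big)\right].$$

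For $d$-wave states, $|\chi_b|\le1$ and eq. (2.14) give $M_b=O(N_b\kappa^{-4})$. They contribute only $O(\Delta^p\ln\Delta)$ to the bracket in eq. (2.24). With $\mathrm B$ the Euler beta function, that equation becomes

$$\delta R=\frac\eta3Z_0\,\Delta^pe^{-\beta\Delta}\left[\frac{\Delta^2}{(p+1)(p+2)}-\frac{4\sqrt2}{3}\,\mathrm B\!\left(\tfrac32,p+1\right)\Delta^{3/2}+O(\Delta)\right].$$

We divide by $R_0=\Delta^pe^{-\beta\Delta}Z_1[1+O(1/\Delta)]$, set $p=3/2$ and restore physical units. With the ground-state binding energy $E_B=\mu\alpha^2/2$, and at fixed $T/E_B$,

$$\boxed{\;\frac{\delta R}{R_0}=\frac{8\alpha}{105\pi}\,\frac{\Delta^2}{\mu T}\,\frac{\bar S_0}{\bar S_1}\left[1-\frac{35\pi}{24}\sqrt{\frac{E_B}{\Delta}}+O\!\left(\frac{E_B}{\Delta}\right)\right]\;} \tag{4.9}$$

All emission and virtual terms lie in the remainder. The correction is enhanced by $\Delta^2/(\mu T)$, and further by $\bar S_0/\bar S_1\ge1$.

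#### 4.2.3 Arbitrary mass ratio

For $\Delta\sim m$ the absorbed mediator is hard. The rate then factorizes, at leading order in $\alpha$, into a tree-level coefficient and a Coulomb factor [20]. By detailed balance we may compare the inverse reactions $CC^*\to SS^*V$ and $CC^*\to SS^*$. We use physical units and Coulomb gauge in the rest frame of the pair.

Let $J$ be the DM current, including the $Z'$ propagator, and let $\mathbf q$ be the relative momentum of the pair. The non-radiative amplitude is $2g_5\,\mathbf q\cdot\mathbf J$. At $\mathbf q=0$ only the seagull diagram radiates, with amplitude $2g_5g_V\,\boldsymbol\epsilon^*\!\cdot\mathbf J$.

Integrating $J^\mu J^{\nu*}$ over the DM phase space at total momentum $P$ gives a constant times

$$\Phi(P^2)\left(-g^{\mu\nu}+\frac{P^\mu P^\nu}{P^2}\right),\qquad\Phi(s)=\frac{(s-4m^2)^{3/2}}{\sqrt s}.$$

The second term drops out of both reactions. In the radiative one, $P^2=4m_C^2-4m_Cu$. Summing over the two polarizations, the ratio of the tree-level rates is

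$$\frac{2\alpha}{\pi\mathbf q^2}\int du\;u\;\frac{\Phi(4m_C^2-4m_Cu)}{\Phi(4m_C^2)} . \tag{4.10}$$

Averaging each rate over the Coulomb states multiplies the radiative one by $\bar S_0$ and replaces $\mathbf q^2$ by $3\mu T\bar S_1$. With $y=u/m_C$ and $v_0^2=1-z^{-2}$, the integral is

$$m_C^2\int_0^{v_0^2}dy\,\frac{y\,(1-y/v_0^2)^{3/2}}{\sqrt{1-y}}=\frac4{35}\,m_C^2v_0^4\;{}_2F_1\!\left(\tfrac12,2;\tfrac92;v_0^2\right).$$

For any fixed $z>1$ we thus obtain, at leading order in $\alpha$,

$$\boxed{\;\frac{\langle\sigma v\rangle_{\rm absorption}}{\langle\sigma v\rangle_{\rm FSS+direct\ FBS}}=\frac{16\alpha}{105\pi}\;z\,x\,v_0^4\;{}_2F_1\!\left(\tfrac12,2;\tfrac92;v_0^2\right)\frac{\bar S_0}{\bar S_1}\;} \tag{4.11}$$

For $z\to1$ we have $v_0^2\simeq\Delta/m_C$, and this reproduces the leading term of eq. (4.9). The two derivations use different gauges and different methods.

The FSS and FBS effects are important when $T\sim E_B$, that is, when $x\sim\alpha^{-2}$. In this counting the ratio (4.11) is of order $1/\alpha$. Absorption is then the leading term, and the $p$-wave rate is a correction of relative order $\alpha$.

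#### 4.2.4 Relic abundance

The coefficient in eq. (4.11) is small, so the importance of absorption at freeze-out depends on $z$. For $\alpha=0.5$, $z=1.1$ and $x=25$, the upper bound in eq. (4.3) limits ground-state absorption to about one percent of $R_0$.

For larger $z$ we keep both the form factor and the relativistic phase space. This is consistent at leading order in $\alpha$, since $F\to1$ for hard mediators. Let $m_1$ be the ground-state mass and $u_*=(m_1^2-4m^2)/(2m_1)$ the largest absorbed energy. Then

$$\Phi(m_1^2-2m_1u)\ge\Phi(m_1^2)\,(1-u/u_*)^{3/2}.$$

Normalize the rate so that a directly produced state of mass $m_b$ contributes $N_b^2e^{-\beta E_b}\Phi(m_b^2)/\Phi(4m_C^2)$. By eq. (4.6), ground-state absorption contributes at least

$$\frac{8\alpha^3}{9\pi}\,e^{\beta/2}\,\frac{\Phi(m_1^2)}{\Phi(4m_C^2)}\;\frac{32}{1155}\,\frac{u_*^4}{\Xi(8u_*/13)^2}, \tag{4.12}$$

where $\beta$ and $u_*$ are again in Coulomb units.

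For $\alpha=0.5$, $z=1.5$ and $x=20$ we have $\beta=3.75$ and $u_*=4.08$, and the ratio of the $\Phi$ factors is $0.866$. The contributions are:

| FSS | direct $2p$ | direct $np$, $n\ge3$ | absorption into $1s$ |
|---|---|---|---|
| $0.20$ | $0.064$ | $0.036$ | $\ge0.065$ |

At this freeze-out temperature, absorption is at least as large as the leading direct FBS channel. It adds more than 20% to the full non-radiative rate. By the estimate of Section 2.4, such an increase lowers the abundance by roughly 10%. These are leading-order figures, and corrections of relative order $\alpha$ can be sizeable at this coupling.

## 5 Conclusion

We have computed the FSS and FBS rate for forbidden DM including one thermal mediator, with the Coulomb interaction treated exactly. The main points are the following.

*a.* The real and virtual thermal corrections, summed over all bound and scattering states, combine into the convergent expression (2.20). The infrared divergence found in [5] comes from neglecting rescattering before the emission.

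*b.* For $s$-wave production, the correction grows only logarithmically with the mass splitting, with a coefficient of at most $2\alpha T/(\pi\mu)$.

*c.* For $p$-wave production, absorption determines the leading behaviour of the rate at low temperature, eq. (4.8), and at fixed mass ratio in the weak-coupling limit, eq. (4.11). At strong coupling it can already match direct FBS formation during freeze-out.

We have not included plasma screening, the width of $C$, or the zero-temperature corrections to the non-radiative cross section. Loop-induced annihilation into mediators alone is a separate channel. It is not Boltzmann suppressed and must be added at sufficiently large $x$. A precision prediction of the abundance would need these ingredients and a numerical solution of eq. (2.27).
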